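# An intermediate value theorem for prescribed mass solutions of nonlinear scalar field equations, with an application to cubic-quintic type problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider positive radial solutions of $-\Delta u+\mu u=g(u)$ in $\mathbb R^N$, $N\ge2$, with $\frac12\int u^2=m$, for continuous $g$ of Berestycki–Lions type. Let $a(\mu)$ be the least action at frequency $\mu$. Cingolani, Gallo and Tanaka proved that a local maximum of $a(\mu)-m\mu$ produces a solution, provided a Palais–Smale type condition holds. We remove this condition: a positive local maximum produces either a solution or an $L^2$ solution of $-\Delta u=g(u)$. This holds for almost every $m$ with no further assumption. It holds for every $m$ if $g$ is not $L^2$-critical at infinity, or is asymptotic in the $C^1$ sense to the critical power. An intermediate value theorem for masses follows. As an application, we prove the two-solution theorem for cubic-quintic type equations for $N\le4$ under growth conditions alone, and we show that it fails for every $N\ge5$.

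**Keywords:** normalized solutions, cubic-quintic model, least action solutions, zero-mass problem, mountain pass.

**Contents.** 1. Introduction. 2. Preliminaries. 3. The zero-mass problem and the behavior of $c_-(\mu)$. 4. Unbounded sublevel sets. 5. Application to cubic-quintic type equations and counterexamples. 6. Proofs of abstract results.

## 1. Introduction

Let $N\ge 2$, $E=H^1_r(\mathbb R^N)$ and $m>0$. We look for $\mu>0$ and positive $u\in E$ with
$$
(*)_m\qquad -\Delta u+\mu u=g(u)\ \text{ in }\mathbb R^N,\qquad M(u):=\frac12\int_{\mathbb R^N}u^2\,dx=m .
$$
The energy of $u$ is $\mathcal I(u)=\frac12\|\nabla u\|_2^2-\int G(u)\,dx$, where $G(s)=\int_0^sg$. We put $2^*=\frac{2N}{N-2}$, with $2^*=\infty$ if $N=2$. The following conditions are assumed throughout.

- **(g0)** $g\in C([0,\infty),\mathbb R)$.
- **(g1)** $g(s)=o(s)$ as $s\to0^+$.
- **(g2)** As $s\to\infty$, $g(s)=o(s^{2^*-1})$ if $N\ge3$, and $g(s)=o(e^{\alpha s^2})$ for all $\alpha>0$ if $N=2$.
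- **(g3)** $G(s_0)>0$ for some $s_0>0$.

Solutions of positive energy are usually found by a mountain pass argument on the $L^2$-sphere, following Jeanjean [J1]; see [BM, JL1, JL2]. A continuation method was developed by Jeanjean–Zhang–Zhong [JZZ]. Our starting point is the approach of Cingolani–Gallo–Tanaka [CGT], which uses the problem with fixed frequency.

Let $\mu_*=\sup_{s>0}2G(s)/s^2\in(0,\infty]$. For $0<\mu<\mu_*$, let $a(\mu)$ be the least value of the action $\mathcal I+\mu M$ among the positive solutions in $E$ of $-\Delta u+\mu u=g(u)$. Let $\mathcal C(\mu)$ be the set of solutions attaining it, and put
$$
c_-(\mu)=\min_{\mathcal C(\mu)}M,\qquad c_+(\mu)=\max_{\mathcal C(\mu)}M,\qquad c_*=\inf_{0<\mu<\mu_*}c_-(\mu),\qquad b_m(\mu)=a(\mu)-m\mu .
$$

### 1.1. Applications

**Theorem 1.1** (Cubic-quintic type problem). *Let $N\in\{2,3,4\}$. Assume (g0)–(g3) and*

- **(p0)** *$g(s)=o(s^{1+4/N})$ as $s\to0^+$, and, if $N=4$, $g(s)\ge-Cs^2|\log s|^{-1/2}$ for some $C>0$ and all small $s>0$;*
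- **(p∞)** *$\limsup_{s\to\infty}g(s)/s^{1+4/N}\le0$.*

*Then $0<c_*<\infty$ and the following hold.*

*(i) For $m=c_*$, $(*)_m$ has a positive solution with $\mathcal I(u)>0$.*

*(ii) For every $m>c_*$, $(*)_m$ has two positive solutions $(\mu_1,u_1)$, $(\mu_2,u_2)$ with $\mathcal I(u_1)>\max\{0,\mathcal I(u_2)\}$.*

The same conclusion is proved in [CGT, Theorem 1.1] for $N=2,3$ when $g(s)\sim s^{p_0}$ at $0$, with $p_0\le 3$ if $N=3$, under stronger conditions at infinity. For the other exponents and for $N\geq4$, [CGT, Theorem 5.4] needs $sg(s)\le2^*G(s)$ for all $s$. The two-solution theorem of Jeanjean–Lu [JL2] needs a similar global inequality. Sharper information is available for sums of powers; see [LR, H].

If (g2) fails but (p∞) holds, as for $s^3-s^5$ with $N=3$, then $g(s_1)\le0$ for some $s_1>s_0$. As in [CGT], one then applies the theorem to $g(\min\{s,s_1\})$ and uses the maximum principle.

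Neither the range of dimensions nor the power of the logarithm in (p0) can be improved.

**Theorem 1.2** (Optimality).

*(i) Let $N\ge5$, $p_0\in(1+\frac4N,2^*-1)$ and $p_\infty\in(1,2^*-1)\setminus\{1+\frac4N\}$. There are an open interval $\emptyset\ne J\subset(c_*,\infty)$ and $g\in C^1([0,\infty))$, positive on $(0,\infty)$, such that*
$$
\lim_{s\to0^+}g(s)/s^{p_0}=\lim_{s\to\infty}g(s)/s^{p_\infty}=1
$$
*and $(*)_m$ has no positive solution with $\mathcal I(u)\ge0$ for $m\in J$. If $p_\infty>1+\frac4N$, it has no positive solution at all for $m\in J$.*

*(ii) Let $N=4$ and $0<\sigma<\frac12$. There is $g$ satisfying (g0)–(g3) and (p∞), with $g(s)=-s^2|\log s|^{-\sigma}$ near $0$, such that for all large $m$ problem $(*)_m$ has no positive solution with $\mathcal I(u)\ge0$.*

### 1.2. General theory

By [CGT, Theorem 1.4], every local minimum of $b_m$ gives a solution of $(*)_m$. The corresponding question for local maxima is raised in [CGT] and answered there only in part. Their Theorem 1.6 assumes the Palais–Smale–Pohozaev–Cerami condition $(PSPC)_b$ of [CGIT] at all levels $b$ at or above the maximum. Our main result needs no compactness assumption.

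For $L>0$, let $m_L$ be the mass of the positive solution in $E$ of $-\Delta Q+Q=LQ^{1+4/N}$.

**Theorem 1.3.** *Assume (g0)–(g3). There is a set $\mathcal N\subset(0,\infty)$ of measure zero, depending only on $N$ and $g$, with the following property. If $m\in(0,\infty)\setminus\mathcal N$ and*
$$
b_m(\mu_0)>\max\{0,\,b_m(\mu_2)\}\quad\text{for some }0<\mu_0<\mu_2<\mu_*, \tag{1.1}
$$
*then there are $\mu\ge0$ and a positive solution $u\in E$ of $-\Delta u+\mu u=g(u)$ such that $\mathcal I(u)\ge b_m(\mu_0)$ and*
$$
\text{either}\quad \mu>0,\ M(u)=m,\qquad\text{or}\quad \mu=0,\ M(u)\le m .
$$
*One can take $\mathcal N=\emptyset$ under any one of the conditions*

- **(a1)** $\liminf_{s\to\infty}g(s)/s^{1+4/N}\le0$;
- **(a2)** $\limsup_{s\to\infty}G(s)/s^{2+4/N}=\infty$;
- **(a3)** *$g\in C^1([0,\infty))$ and $g'(s)/s^{4/N}$ has a limit in $(0,\infty)$ as $s\to\infty$.*

*If $g(s)/s^{1+4/N}\to L\in(0,\infty)$ as $s\to\infty$, one can take $\mathcal N=\{m_L\}$.*

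The alternative $\mu=0$ is excluded by the condition

- **(z)** $-\Delta u=g(u)$ has no positive solution in $E$.

For $N\le4$, (z) follows from (p0), and in particular from $g\ge0$ near $0$ (Lemma 3.1).

**Theorem 1.4** (Intermediate value theorem). *Assume (g0)–(g3) and (z), and let $\mathcal N$ be as in Theorem 1.3. Then $(*)_m$ has a positive solution for every $m\notin\mathcal N$ with*
$$
\inf_{0<\mu<\mu_*}c_-(\mu)<m<\sup_{0<\mu<\mu_*}c_+(\mu).
$$

**Remark 1.5.** (i) The hypotheses of [CGT, Theorem 1.6] already imply (1.1) and exclude the alternative $\mu=0$. Indeed, if $U\in E$ solves $-\Delta U=g(U)$, then $(\mu_j,U)$ with $\mu_j\to0$ violates $(PSPC)_b$ at $b=\mathcal I(U)$. The choice $U=0$ forces $b_m(\mu_0)>0$.

(ii) Let $g$ be asymptotic to powers $p_0,p_\infty\in(1+\frac4N,2^*-1)$ at $0$ and $\infty$. By [CGT, Proposition 3.1, Corollary 3.4], $\inf c_-=0$, $\sup c_+=\infty$, and every $b_m$ has a positive global maximum. So for $N\le4$ all masses occur. For $N\ge5$, Theorem 1.2 (i) shows that the alternative $\mu=0$ in Theorem 1.3 cannot be omitted, and neither can (z) in Theorem 1.4.

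(iii) We do not know whether $\mathcal N$ can always be taken empty. The question remains open only for functions with $g(s)\ge cs^{1+4/N}$ and $G(s)\le Cs^{2+4/N}$ for large $s$, where $c,C>0$, which do not satisfy (a3).

**Remark 1.6.** The study of masses through $a(\mu)$ is due to Dovetta–Serra–Tilli [DST]. A Darboux type property for the masses of least action solutions was obtained by De Coster–Dovetta–Galant–Serra [DDGS] for pure powers; see also [AG]. The solutions in those works are least action solutions. Theorem 1.4 also covers masses that $c_\pm$ may jump over.

Our proof uses a mountain pass in the $L^2$-ball, a constraint used by Bieganowski–Mederski [BM]. The almost everywhere statement rests on the monotonicity trick [S, J2]. For the statements valid for every $m$, we study the component of a sublevel set that contains $0$. If it is unbounded, it contains almost stable solutions at every large scale. We test their stability with the radial derivative, as Cabré–Capella [CC] did for unconstrained stable solutions.

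Section 2 collects preliminaries, and Section 3 treats the zero-mass problem. Section 4 studies unbounded sublevel sets. Theorems 1.1 and 1.2 are proved in Section 5, and Theorems 1.3 and 1.4 in Section 6.

## 2. Preliminaries

### 2.1. Variational setting

We set $g(s)=0$ for $s<0$, $q=2+\frac4N$, $r=|x|$, and
$$
K(u)=\|\nabla u\|_2^2,\qquad V(u)=\int G(u)\,dx,\qquad \mathcal D_m=\{u\in E:\ M(u)\le m\}.
$$
The Pohozaev functional $P(\mu,u)=\frac{N-2}2K(u)+N(\mu M(u)-V(u))$ satisfies
$$
\mathcal I(u)=\tfrac1NK(u)-\mu M(u)+\tfrac1NP(\mu,u). \tag{2.1}
$$
For the dilation $u^t(x)=u(x/t)$ we have
$$
\tfrac{d}{dt}(\mathcal I+\mu M)(u^t)=t^{-1}P(\mu,u^t),\qquad P(\mu,u^t)\le t^NP(\mu,u)\quad\text{for }t\ge1. \tag{2.2}
$$
We use three standard facts.

- **(F1)** If $u_n\rightharpoonup u$ in $E$, then $V(u_n)\to V(u)$ and $V'(u_n)\to V'(u)$ in $E^*$ (radial compactness, see [BL, BGK]). Hence $\mathcal I'$ is uniformly continuous on bounded sets.
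- **(F2)** $\|u\|_q^q\le CM(u)^{2/N}K(u)$.
- **(F3)** If $u\in\mathcal D_m$ minimizes $\ell\in E^*$ on $\mathcal D_m$, then $\ell=-\mu(u,\cdot)_{L^2}$ with $\mu\ge0$ and $\mu(m-M(u))=0$.

### 2.2. Problems with prescribed frequency

**Proposition 2.1** ([BL, BGK, JT] and [CGT, Lemma 2.1, Proposition 2.2, Theorems 1.3, 1.4]). *Let $0<\mu<\mu_*$.*

*(i) $\mathcal C(\mu)$ is nonempty and compact, $a$ is positive and continuous, and $K(u)\ge Na(\mu)$ for every nonnegative $u\in E\setminus\{0\}$ with $P(\mu,u)=0$.*

*(ii) The one-sided derivatives of $a$ are $a'_+(\mu)=c_-(\mu)$ and $a'_-(\mu)=c_+(\mu)$.*

*(iii) If $\mu$ is a local minimizer of $b_m$, every $u\in\mathcal C(\mu)$ solves $(*)_m$ and $\mathcal I(u)=b_m(\mu)$.*

**Lemma 2.2.** *If $0<\mu<\mu_*$, $u\in E\setminus\{0\}$ and $P(\mu,u)\le0$, then $K(u)\ge Na(\mu)$.*

*Proof.* Since $V(u)>0$, we have $u_+\ne0$, and $P(\mu,u_+)\le0$. By (g1), $P(\mu,tu_+)>0$ for small $t>0$. So $P(\mu,tu_+)=0$ for some $t\in(0,1]$, and Proposition 2.1 (i) applies. ∎

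**Lemma 2.3.** *Let $\lambda>0$, $\mu\ge0$, and let $u\in E\setminus\{0\}$ solve $-\lambda\Delta u+\mu u=g(u)$. Then $u$ is of class $C^2$, positive and nonincreasing in $r$, and $u(r)^2\le C_NM(u)r^{-N}$. Moreover*
$$
\lambda\tfrac{N-2}{2N}K(u)+\mu M(u)=V(u), \tag{2.3}
$$
$$
H(r):=\tfrac\lambda2u'(r)^2+G(u(r))-\tfrac\mu2u(r)^2=\lambda(N-1)\int_r^\infty \frac{u'(t)^2}{t}\,dt. \tag{2.4}
$$

*Proof.* Regularity, decay and (2.3) are standard [BL]. Testing with $u_-$ gives $u\ge0$, and the strong maximum principle gives $u>0$. We have $H'=-\lambda(N-1)u'^2/r$, and $H\to0$ along a sequence $r_n\to\infty$. This gives (2.4).

Suppose $u(r_1)<u(r_2)$ with $r_1<r_2$. Let $r_0$ minimize $u$ on $[0,r_2]$, so that $r_0<r_2$ and $u'(r_0)=0$. Choose $r_3>r_2$ with $u(r_3)=u(r_0)$. Then $H(r_3)\ge H(r_0)$, which contradicts (2.4). So $u$ is nonincreasing, and the pointwise bound follows. ∎

### 2.3. The $L^2$-critical equation

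For $L,\nu>0$, the equation $-\Delta Q+\nu Q=LQ^{q-1}$ has exactly one positive solution in $E$, and its linearization there has trivial kernel in $E$ [K]. By scaling, $M(Q)=m_L$ for every $\nu$. By [W],
$$
\tfrac Lq\|v\|_q^q\le\tfrac12\big(M(v)/m_L\big)^{2/N}K(v), \tag{2.5}
$$
and these solutions are the only nonnegative optimizers in $E$ of mass $m_L$.

## 3. The zero-mass problem and the behavior of $c_-(\mu)$

The next lemma is a variant of an observation of Ikoma [I], which is also behind the results for $N=3,4$ in [JL1].

**Lemma 3.1.** *Put $\kappa(s)=Cs^{1+4/N}$ if $N=2,3$, and $\kappa(s)=Cs^2|\log s|^{-1/2}$ if $N=4$. If $g\ge-\kappa$ near $0$ for some $C>0$, then (z) holds.*

*Proof.* Let $u\in E$ be a positive solution of $-\Delta u=g(u)$. Choose $s_1\in(0,1)$ with $g\ge-\kappa$ on $(0,s_1]$, and $r_1\ge e$ with $u(r_1)\le s_1$. Then $\Delta u\le\kappa(u)$ for $r\ge r_1$.

Let $0<\Lambda\le1$. If $N=2,3$, put $w=\Lambda r^{-N/2}$. Then
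$$
\Delta w=\tfrac{N(4-N)}4\Lambda r^{-N/2-2},\qquad \kappa(w)=C\Lambda^{1+4/N}r^{-N/2-2}.
$$
If $N=4$, put $w=\Lambda r^{-2}(\log r)^{-1/2}$. Then
$$
\Delta w\ge\Lambda r^{-4}(\log r)^{-3/2},\qquad \kappa(w)\le C\Lambda^2r^{-4}(\log r)^{-3/2}.
$$
For small $\Lambda$ we get $\Delta w\ge\kappa(w)$ on $r\ge r_1$ and $w(r_1)\le u(r_1)$. As $\kappa$ is increasing, $w-u$ has no positive maximum in $r>r_1$. Hence $u\ge w$ there, which is impossible because $w\notin L^2(\{r>r_1\})$. ∎

**Lemma 3.2.** *Assume (z), and that $\limsup g(s)/s^{q-1}\le0$ both as $s\to0^+$ and as $s\to\infty$. Then $c_-(\mu)\to\infty$ as $\mu\to0^+$ and as $\mu\to\mu_*^-$, and the infimum $c_*$ is attained.*

*Proof.* We show that, for each $m$, the positive solutions $(\mu,u)$ with $\mu>0$ and $M(u)\le m$ form a compact subset of $(0,\mu_*)\times E$. Since $a$ is continuous, this implies the lemma.

Fix $q'\in(q,2^*)$. For every $\varepsilon>0$ we have $sg(s)\le\varepsilon s^q+C_\varepsilon\min\{s^2,s^{q'}\}$ for $s\ge0$. Test the equation with $u$ and take $\varepsilon$ small. The Gagliardo–Nirenberg inequalities give
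$$
\tfrac12K(u)+2\mu M(u)\le C\min\{M(u),K(u)^\vartheta\},\qquad \vartheta=\tfrac N4(q'-2)>1 .
$$
Thus $\mu\le C$ and $C^{-1}\le K(u)\le C$.

Any sequence of such solutions therefore has a subsequence with $\mu_n\to\mu\ge0$ and $u_n\rightharpoonup u$. By (F1), $(\mu,u)$ solves the equation and
$$
K(u_n)+2\mu_nM(u_n)\to K(u)+2\mu M(u).
$$
Hence $u\ne0$. By (z) we have $\mu>0$, so the convergence is strong. If $\mu\ge\mu_*$, then $\frac\mu2s^2-G(s)$ is nonnegative, and positive for small $s>0$. This contradicts (2.3). ∎

## 4. Unbounded sublevel sets

In this section $m>0$ and $b\in\mathbb R$ are fixed. Path components of $\{u\in\mathcal D_m:\mathcal I(u)<b\}$ are open in the convex set $\mathcal D_m$. In Sections 4.1 and 4.2 we assume:

- **(U)** some component $\Omega$ is unbounded in $E$, and $\inf_\Omega\mathcal I>-\infty$.

### 4.1. Almost stable solutions at every scale

**Lemma 4.1.** *Assume (U). For every large $R$ there are $u\in\Omega$ and $\lambda,\mu>0$ such that $-\lambda\Delta u+\mu u=g(u)$ and*
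$$
M(u)=m,\qquad \tfrac R2\le K(u)\le\tfrac{3R}2,\qquad \lambda=1+O(R^{-1}),\qquad \mu m=\tfrac1NK(u)+O(1), \tag{4.1}
$$
$$
\int\frac{|\nabla u|^2}{|x|^2}\,dx\le9\zeta^2K(u),\qquad\text{where }\ \zeta=\frac{N-1}{2Nm}\int\frac{u^2}{|x|}\,dx . \tag{4.2}
$$

*Proof.* Put $D=4(b-\inf_\Omega\mathcal I)$ and
$$
F_R(u)=\mathcal I(u)+D\big(K(u)/R-1\big)^2 .
$$

*Step 1: $F_R$ has a minimizer in $\Omega$.* For large $R$, the connected set $\Omega$ contains a point with $K=R$. Hence $\inf_\Omega F_R<b$. We may therefore take a minimizing sequence with $|K(u_n)/R-1|\le\frac12$, and assume $u_n\rightharpoonup u\in\mathcal D_m$.

By (F1) and the convexity of $K$, we have $\mathcal I\le\mathcal I(u_n)+o(1)$ uniformly on the segment $[u_n,u]$. Since $\limsup\mathcal I(u_n)<b$, it follows that $u\in\Omega$. For $R>4D$ the function $k\mapsto\frac k2+D(k/R-1)^2$ is increasing on $[0,\infty)$, so $F_R$ is weakly lower semicontinuous. Thus $u$ is a minimizer, and $|K(u)/R-1|\le\frac12$.

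*Step 2: proof of (4.1).* As $\Omega$ is open in $\mathcal D_m$, (F3) gives the equation, with
$$
\lambda=1+4D(K(u)/R-1)/R,\qquad \mu\ge0,\qquad \mu(m-M(u))=0.
$$
By (2.3) and the boundedness of $\mathcal I$ on $\Omega$,
$$
\mu M(u)=\tfrac1NK(u)-\mathcal I(u)-(\lambda-1)\tfrac{N-2}{2N}K(u)=\tfrac1NK(u)+O(1).
$$
So $\mu>0$ and $M(u)=m$ for large $R$.

*Step 3: proof of (4.2).* Let $\varphi\in C^1([0,\infty))$, with $\varphi$ and $r\varphi'$ bounded. Put $\psi=\varphi+r\varphi'/N$ and $\theta=2-\frac2N$. For small $|\tau|$ define $u_\tau\in E$ by
$$
u_\tau\big(r(1+\tau\varphi(r))^{1/N}\big)=u(r).
$$
This change of variables multiplies the volume element by $1+\tau\psi$. Hence $M(u_\tau)$ and $V(u_\tau)$ are affine in $\tau$, and
$$
k(\tau):=K(u_\tau)=\int\frac{(1+\tau\varphi)^\theta}{1+\tau\psi}\,|\nabla u|^2dx .
$$
Also $u_\tau\to u$ in $E$ as $\tau\to0$. If $\int\psi u^2=0$, then $u_\tau\in\Omega$ for small $|\tau|$, and the minimality of $u$ gives
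$$
\tfrac\lambda2k''(0)+\tfrac{2D}{R^2}k'(0)^2\ge0, \tag{4.3}
$$
where
$$
k'(0)=\int(\theta\varphi-\psi)|\nabla u|^2,\qquad k''(0)=\int\big(\theta(\theta-1)\varphi^2-2\theta\varphi\psi+2\psi^2\big)|\nabla u|^2 .
$$

Take $\varphi=(r+\eta)^{-1}-\zeta_\eta$, with the constant $\zeta_\eta$ chosen so that $\int\psi u^2=0$, and let $\eta\to0^+$. Since $|u'(r)|\le Cr$ near $0$, dominated convergence gives (4.3) for $\varphi=\frac1r-\zeta$ and $\psi=\frac\theta{2r}-\zeta$. For this choice
$$
\theta\varphi-\psi=\frac{\theta}{2r}-(\theta-1)\zeta,\qquad
\theta(\theta-1)\varphi^2-2\theta\varphi\psi+2\psi^2=-\frac\theta N\Big(\frac1{r^2}-\frac{2\zeta}r\Big)+(\theta-1)(\theta-2)\zeta^2 .
$$
The last term is nonpositive. Put $Z^2=K(u)^{-1}\int|\nabla u|^2/|x|^2$. By the Cauchy–Schwarz inequality, (4.3) yields
$$
Z^2-2\zeta Z\le CR^{-1}(Z+\zeta)^2 .
$$
For large $R$ this forces $Z\le3\zeta$. ∎

### 4.2. Consequences for the growth of $g$

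We use the mass preserving scaling
$$
v(x)=R^{-N/4}u(x/\sqrt R),\qquad G_R(s)=R^{-1-N/2}G(R^{N/4}s),\qquad g_R=G_R'. \tag{4.4}
$$
For $u$ from Lemma 4.1, the function $v=v_R$ solves $-\lambda\Delta v+\nu_Rv=g_R(v)$, where $\nu_R=\mu/R\in[C^{-1},C]$. It satisfies $M(v)=m$, $\frac12\le K(v)\le\frac32$, and (4.2). Constants below do not depend on $R$.

**Proposition 4.2.** *If (U) holds and $g(s)>0$ for all large $s$, then $\limsup_{s\to\infty}G(s)/s^q<\infty$.*

*Proof.* We have $G(s)\ge-Cs^2$, hence $G_R(s)\ge-Cs^2$ for $R\ge1$. The right side of (2.4) for $v$ is at most $Cr^{-N}$, and $v\le Cr^{-N/2}$. Therefore
$$
|v'(r)|\le Cr^{-N/2},\qquad G_R(v(r))\le Cr^{-N}. \tag{4.5}
$$
Since $v$ is nonincreasing,
$$
\int_\rho^{2\rho}v'^2r^{N-1}dr\le C\rho^{N/2-1}\int_\rho^{2\rho}(-v')\,dr\le C\rho^{N/2-1}v(\rho)\le C/\rho .
$$
Summing over dyadic intervals, we find a fixed $\rho$ with $\int_{|x|<\rho}|\nabla v|^2\ge\frac14$. By (4.2), it follows that $\int v^2/|x|\ge c_0>0$.

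By the Hölder and Sobolev inequalities, $\int v^2|x|^{-3/2}\le C\|v\|_E^2\le C$. So the regions $|x|<\delta$ and $|x|>1/\delta$ contribute at most $C\delta^{1/2}+2m\delta$ to $\int v^2/|x|$. Fix $\delta$ so that this is less than $c_0/2$. Monotonicity then gives $v(\delta)\ge s_1$, with $s_1>0$ independent of $R$.

Hence $v(r)=s_1$ for some $r\ge\delta$, and (4.5) gives $G_R(s_1)\le C$. This means $G(s)\le Cs^q$ at $s=R^{N/4}s_1$, and $R$ is an arbitrary large number. ∎

**Proposition 4.3.** *If (U) holds and $g(s)/s^{q-1}\to L\in(0,\infty)$ as $s\to\infty$, then $m=m_L$.*

*Proof.* For every $\varepsilon>0$ we have $|g_R(s)-Ls^{q-1}|\le\varepsilon s^{q-1}+C_\varepsilon s/R$ for $s\ge0$. Along a sequence $R\to\infty$, we have $\nu_R\to\nu>0$, and $v_R\to v\geq0$ weakly in $E$ and strongly in $L^q$. Then $-\Delta v+\nu v=Lv^{q-1}$, and
$$
\lambda K(v_R)+2\nu_Rm=\int g_R(v_R)v_R\to L\int v^q=K(v)+2\nu M(v).
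$$
By weak lower semicontinuity, $M(v)=m$. So $m=m_L$ by Section 2.3. ∎

### 4.3. The critical mass

At the mass $m_L$ we do not exclude unbounded components. We show instead that all sufficiently high slices of the sublevel set are connected.

**Proposition 4.4.** *Assume (a3), let $L=\lim_{s\to\infty}g(s)/s^{q-1}$, and let $m=m_L$. For every large $R$, the set $\{u\in\mathcal D_m:K(u)=R,\ \mathcal I(u)<b\}$ is empty or path-connected.*

*Proof.* Put $\mathcal I_R(v)=\frac12K(v)-\int G_R(v)$ and $\mathcal I_\infty(v)=\frac12K(v)-\frac Lq\int v_+^q$. The scaling (4.4) maps the set onto
$$
S_R=\{v\in\mathcal D_m:\ K(v)=1,\ \mathcal I_R(v)<b/R\}.
$$
By (a3), $|g_R'(s)-(q-1)Ls_+^{q-2}|\le\varepsilon|s|^{q-2}+C_\varepsilon/R$. So $\mathcal I_R\to\mathcal I_\infty$ in $C^2$ on bounded subsets of $E$. Let $Q$ be the solution of Section 2.3, with $\nu$ chosen so that $K(Q)=1$.

*Step 1: $S_R$ shrinks to $Q$.* Let $v_R\in S_R$ and $v_R\rightharpoonup v$ along a sequence $R\to\infty$. Then $\frac Lq\int v_+^q\ge\frac12$. By (2.5), $K(v)=1$, $M(v)=m_L$, and $v$ is a nonnegative optimizer. So $v=Q$, and the convergence is strong.

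*Step 2: the Hessian at $Q$.* Let $\mathcal L=-\Delta+\nu-(q-1)LQ^{q-2}$ and
$$
T=\{\xi\in E:(Q,\xi)_{L^2}=(\nabla Q,\nabla\xi)_{L^2}=0\}.
$$
By (2.5), $Q$ minimizes $\mathcal I_\infty$ on $\{M=m_L\}$. Hence $\langle\mathcal L\xi,\xi\rangle\ge0$ whenever $(Q,\xi)_{L^2}=0$, and equality forces $\mathcal L\xi\in\mathbb RQ$.

The function $Y=\frac N2Q+x\cdot\nabla Q$ satisfies $\mathcal LY=-2\nu Q$ and $(\nabla Q,\nabla Y)_{L^2}=1$. Since $\mathcal L$ is injective on $E$, the form is positive on $T\setminus\{0\}$. It is a compact perturbation of a coercive form, so it is coercive on $T$.

*Step 3: conclusion.* The functionals $K'(Q)$ and $M'(Q)$ are linearly independent. So near $Q$ the manifold $\{K=1\}$ has smooth coordinates $(\xi,\tau)\in T\times\mathbb R$, centered at $Q$, with $\tau=M-m$.

Since $Q$ is a critical point of $\mathcal I_\infty+\nu M$, at the origin we have $\partial_\tau\mathcal I_\infty=-\nu$, and $\partial^2_\xi\mathcal I_\infty$ is coercive by Step 2. Hence there is a fixed box $\{\|\xi\|_E<\delta,\ |\tau|<\delta\}$ on which, for large $R$, $\mathcal I_R$ is decreasing in $\tau$ and $\mathcal I_R(\cdot,0)$ is convex.

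By Step 1, $S_R$ lies in this box for large $R$. Every point of $S_R$ can be moved within $S_R$ to $\{\tau=0\}$, and $S_R\cap\{\tau=0\}$ is convex in the coordinates. ∎

## 5. Application to cubic-quintic type equations and counterexamples

### 5.1. Proof of Theorem 1.1

By Lemma 3.1, (z) holds. By Lemma 3.2, $c_*\in(0,\infty)$ is attained, and $(b_m)'_+=c_--m$ is positive near $0$ and near $\mu_*$. Since $b_m(\mu)>-m\mu$, it follows that $b_m>0$ near $0$.

(i) For $m=c_*$, some $u\in\mathcal C(\mu)$ has mass $m$. Since $(b_m)'_+\ge0$ everywhere, $\mathcal I(u)=b_m(\mu)>0$.

(ii) Let $m>c_*$, and choose $\mu'$ with $(b_m)'_+(\mu')<0$. Then $b_m$ attains its minimum over $[\mu',\mu_*)$ at some $\mu_2>\mu'$, and $b_m(\mu_2)<b_m(\mu')$. Proposition 2.1 (iii) gives a solution $(\mu_2,u_2)$ with $\mathcal I(u_2)=b_m(\mu_2)$.

Take $\mu_0=\mu'$ if $b_m(\mu')>0$. Otherwise take $\mu_0<\mu'$ with $b_m(\mu_0)>0$. In both cases (1.1) holds, and (p∞) implies (a1). Theorem 1.3 and (z) give a solution $(\mu_1,u_1)$ with $\mathcal I(u_1)\ge b_m(\mu_0)>\max\{0,\mathcal I(u_2)\}$. ∎

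The restriction on $N$ was used only to obtain (z). So the theorem holds in every dimension in which (z) and the other hypotheses hold.

### 5.2. Proof of Theorem 1.2

The examples exploit the square integrability of $|x|^{2-N}$ at infinity for $N\ge5$. The same fact keeps the mass bounded as $\mu\to0$ for some double power equations [LR].

Let $N\ge4$, $p\in(1,2^*-1)$ and $\varepsilon\in[0,1]$. We consider $g(s)=(s-1)_+^p+h(s)$, where $h$ is continuous, $h(s)=o(s)$ at $0$, and
$$
-s\le h(s)\le2\varepsilon s^{1+4/N}\quad(0\le s\le1),\qquad h(s)=\varepsilon s\quad(s\ge1). \tag{5.1}
$$

**Lemma 5.1.** *There are $\delta_0,C>0$, depending only on $N$ and $p$, with the following property. Let $u$ be a positive solution of $(*)_m$ with $\varepsilon m^{2/N}\le\delta_0$. Then $\{u>1\}=\{r<\rho\}$ with $0<\rho\le C$, and*
$$
u(r)\le(\rho/r)^{N-9/4}\quad(r\ge\rho),\qquad u(r)\le1+Cr^{-2/(p-1)}\quad(0<r\le\rho).
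$$

*Proof.* *Step 1: the exterior region.* Put $\alpha=N-\frac94$. By Lemma 2.3, for small $\delta_0$ we have
$$
-\Delta u\le2\varepsilon u^{4/N}u\le\tfrac\alpha4r^{-2}u\quad\text{where }u\le1 .
$$
Since $\frac\alpha4<\frac{(N-2)^2}4$, Hardy's inequality excludes $u\le1$ on all of $\mathbb R^N$. So $\rho>0$.

The function $w=(\rho/r)^\alpha$ solves $-\Delta w=\frac\alpha4r^{-2}w$. Testing the inequality for $u-w$ with $(u-w)_+$ on $r>\rho$, and using Hardy's inequality again, we get $u\le w$ there. In particular $u'(\rho)\le-\alpha/\rho\le-1/\rho$.

*Step 2: the interior region.* Put $v=u-1$ and $\nu=\mu-\varepsilon$. For $r<\rho$ we have $-\Delta u=v^p-\nu u$. The inequality $H(r)\ge H(\rho)$ from (2.4) gives
$$
u'^2\ge\rho^{-2}+\nu(u^2-1)-\tfrac2{p+1}v^{p+1}. \tag{5.2}
$$
Fix $\vartheta\in(1,\frac{p+1}2)$. The function $(s-1)^p/s$ increases on $[1,\infty)$. So $[0,\rho)$ splits into an initial interval where $v^p\ge\vartheta\nu u$ and a final interval where $v^p<\vartheta\nu u$. Either interval may be empty.

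On the first, $-\Delta u\ge(1-\vartheta^{-1})v^p$, and integration gives $-v'\ge c\,rv^p$. On the second, $\nu>0$ and $u^2-1\geq uv$, so (5.2) gives $v'^2\ge(\frac1\vartheta-\frac2{p+1})v^{p+1}$. Thus $y=v^{-(p-1)/2}$ satisfies $(y^2)'\ge cr$ on the first interval and $y'\ge c$ on the second. Hence $y\ge cr$, that is, $v\le Cr^{-2/(p-1)}$.

*Step 3: the bound on $\rho$.* The set $\{u>1\}$ has measure at most $2m$, so $\varepsilon\rho^2\le C$. If $\rho$ is large, then $v\le C\rho^{-2/(p-1)}\le1$ on $[\rho/2,\rho]$. On this interval (5.2) gives
$$
u'^2\ge\rho^{-2}-3\varepsilon v-v^{p+1}\ge\rho^{-2}\big(1-C\rho^{-2/(p-1)}\big)\ge\tfrac14\rho^{-2}.
$$
So $v(\rho/2)\ge\frac14$. For large $\rho$ this contradicts Step 2. ∎

*Proof of Theorem 1.2.* Let $u$ be as in Lemma 5.1.

*Step 1: the interior mass.* If $p>1+\frac4N$, Lemma 5.1 gives $\int_{r<\rho}u^2\le C$.

Suppose $p<1+\frac4N$ and $\mathcal I(u)\ge0$. Combining (2.3) with the equation tested with $u$, we obtain
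$$
\mathcal I(u)=\tfrac N4\int\big(ug(u)-qG(u)\big)\,dx .
$$
By (5.1), $sg(s)-qG(s)\le Cs^2$ on $[0,1]$. Since $2<p+1<q$, also $sg(s)-qG(s)\le C-cs^{p+1}$ on $[1,\infty)$. Hence
$$
\int_{r<\rho}u^2\le\int_{r<\rho}u^{p+1}\le C+C\int_{r>\rho}u^2 .
$$
In both cases it remains to bound the exterior mass.

*Step 2: proof of (i).* Let $N\ge5$ and $p=p_\infty$. For each $\varepsilon\in(0,1]$, choose $h\in C^1$ satisfying (5.1), positive on $(0,\infty)$ and equal to $s^{p_0}$ near $0$. This is possible because $p_0>1+\frac4N$.

Since $N-\frac94>\frac N2$, Lemma 5.1 bounds the exterior mass. So there is $m_0=m_0(N,p)$ such that the solutions in question do not exist for $m_0<m<(\delta_0/\varepsilon)^{N/2}$.

Let $a_0$ be the least action level for the nonlinearity $(s-1)_+^p$. As $h\ge0$, Lemma 2.2 gives $a(1)\le a_0(1)$. Also $c_*\le a(1)$, since $a>0$ and $a'_+\ge c_*$. For small $\varepsilon$ we can therefore take
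$$
J=\big(\max\{m_0,a_0(1)\},\ (\delta_0/\varepsilon)^{N/2}\big).
$$

*Step 3: proof of (ii).* Let $N=4$, $p=\frac32$, $\varepsilon=0$ and $\kappa(s)=s^2|\log s|^{-\sigma}$. Choose $h$ satisfying (5.1) with $h=-\kappa$ on $(0,s_1]$, where $s_1=1/e$. Lemma 5.1 now applies for all $m$.

Put $w=\Lambda r^{-2}(\log r)^{\sigma-1}$. Fix $r_1\ge e$, independent of $u$, so large that $u(r_1)\le s_1$ and that the condition $w(r_1)=s_1$ gives $\Lambda\ge8$. For $r\ge r_1$ we have $|\log w|\le3\log r$, and therefore
$$
\Delta w\le4\Lambda r^{-4}(\log r)^{\sigma-2}\le\tfrac12\Lambda^2r^{-4}(\log r)^{\sigma-2}\le\kappa(w).
$$
On the same set $\Delta u\ge\kappa(u)$. Since $\kappa$ is increasing, $u\le w$ for $r\ge r_1$. As $\sigma<\frac12$, we have $w\in L^2(\{r>r_1\})$. So the exterior mass is bounded independently of $u$, and Step 1 completes the proof. ∎

## 6. Proofs of abstract results

We call $u\in\mathcal D_m$ *critical* if $\mathcal I'(u)(v-u)\ge0$ for all $v\in\mathcal D_m$. By (F3) and Lemma 2.3, Theorem 1.3 follows once we find a critical point with $\mathcal I(u)\ge b_m(\mu_0)$.

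### 6.1. A mountain pass in $\mathcal D_m$

For $\mu_0\in(0,\mu_*)$ and $\beta>0$ define
$$
A=\{u\in E\setminus\{0\}:P(\mu_0,u)\le0\},\qquad B=\{u\in A:\mathcal I(u)<\beta\},
$$
$$
\Gamma(m)=\{\gamma\in C([0,1],\mathcal D_m):\gamma(0)=0,\ \gamma(1)\in B\},\qquad \widehat b(m)=\inf_{\gamma\in\Gamma(m)}\max_{[0,1]}\mathcal I\circ\gamma .
$$
The function $\widehat b$ is nonincreasing, with values in $[0,\infty]$. By (2.2), used with $\mu=\mu_0$ and $\mu=0$, we have $u^t\in B$ for $u\in B$ and $t\ge1$.

Under (1.1) we choose $\beta$ with
$$
\max\{0,b_m(\mu_2)\}<\beta<b_m(\mu_0). \tag{6.1}
$$

**Lemma 6.1.** *Under (6.1), $B\cap\mathcal D_m$ contains a function $w\in L^\infty$, and $b_m(\mu_0)\le\widehat b(m)<\infty$.*

*Proof.* Let $\nu$ minimize $b_m$ on $[\mu_0,\mu_2]$. Then $\nu>\mu_0$ and $c_+(\nu)-m=(b_m)'_-(\nu)\le0$. Take $u\in\mathcal C(\nu)$ and $t\ge1$ with $M(u^t)=m$, and put $w=u^t$. By (2.2),
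$$
P(\mu_0,w)\le P(\nu,w)\le0,\qquad \mathcal I(w)\le a(\nu)-\nu m<\beta .
$$
So $w\in B$, and the segment $[0,w]$ belongs to $\Gamma(m)$.

By Lemma 2.2, $A$ is closed. Any path in $\mathcal D_m$ from $0$ to $A$ thus has a first point $v$ in $A$, and $P(\mu_0,v)=0$. By (2.1) and Lemma 2.2, $\mathcal I(v)\ge a(\mu_0)-\mu_0m=b_m(\mu_0)$. ∎

The next lemma is a version of the usual deformation on convex sets (cf. [S]).

**Lemma 6.2.** *Assume (6.1), and that $\widehat b=\widehat b(m)$ is not a critical value. For every $R>0$ there is $\varepsilon>0$ with the following property. If $\gamma\in\Gamma(m)$ and $\max\mathcal I\circ\gamma\le\widehat b+\varepsilon$, there is $\tilde\gamma\in\Gamma(m)$ such that $\|\tilde\gamma(t)-\gamma(t)\|_E\le1$ and $\mathcal I(\tilde\gamma(t))\le\mathcal I(\gamma(t))$ for all $t$, and*
$$
\mathcal I(\tilde\gamma(t))<\widehat b\quad\text{whenever }K(\gamma(t))\le R .
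$$

*Proof.* Put $d(u)=\sup\{\mathcal I'(u)(u-v):v\in\mathcal D_m,\ \|u-v\|_E<1\}$.

*Step 1: there is $d_0>0$ such that $d(u)>d_0$ whenever $u\in\mathcal D_m$, $K(u)\le R$ and $|\mathcal I(u)-\widehat b|\le d_0$.* Otherwise there is a sequence $u_n\rightharpoonup u$ in $\mathcal D_m$ with $\mathcal I(u_n)\to\widehat b$ and $d(u_n)\to0$. By convexity, $\limsup\mathcal I'(u_n)(u_n-v)\le0$ for every $v\in\mathcal D_m$. Taking $v=u$ and using (F1), we get $K(u_n)\to K(u)$. Hence $u$ is critical and $\mathcal I(u)=\widehat b$, a contradiction.

*Step 2: the deformation.* By (F1), choose $\delta\in(0,1)$ such that $\|\mathcal I'(u)-\mathcal I'(v)\|_{E^*}\le d_0/2$ whenever $u\in\mathcal D_m$, $K(u)\le R+1$ and $\|u-v\|_E\le\delta$. Let $\varepsilon=\delta d_0/4$.

The set $S=\{t:\mathcal I(\gamma(t))\ge\widehat b,\ K(\gamma(t))\le R\}$ is a compact subset of $(0,1)$. By Step 1 and a partition of unity, there is a continuous map $v:O\to\mathcal D_m$ on a neighborhood $O\subset(0,1)$ of $S$ such that
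$$
K(\gamma)\le R+1,\qquad\|v-\gamma\|_E<1,\qquad\mathcal I'(\gamma)(\gamma-v)>d_0\quad\text{on }O .
$$
Let $\chi\in C_c(O,[0,1])$ equal $1$ on $S$, and put $\tilde\gamma=\gamma+\delta\chi(v-\gamma)$. Then $\tilde\gamma\in\Gamma(m)$ and $\mathcal I(\tilde\gamma)\le\mathcal I(\gamma)-\delta\chi d_0/2$, which proves the lemma. ∎

Let $\Omega$ be the path component of $0$ in $\{u\in\mathcal D_m:\mathcal I(u)<\widehat b\}$. Let $\Omega'$ be the union of the components that meet $B$. By the definition of $\widehat b$, we have $\Omega\cap\Omega'=\emptyset$.

**Proposition 6.3.** *Assume (6.1). Then $\inf_\Omega\mathcal I\ge-\mu_0m$. If $\Omega$ or $\Omega'$ is bounded, then $\widehat b$ is a critical value.*

*Proof.* On $\mathcal D_m\setminus A$, (2.1) gives $\mathcal I\ge-\mu_0m$. On $\Omega\cap A$ we have $\mathcal I\ge\beta$, because $\Omega\cap B=\emptyset$.

Suppose that $K<R_1$ on $\Omega$ and that $\widehat b$ is not a critical value. Apply Lemma 6.2 with $R=(\sqrt{R_1}+1)^2$. We obtain $\tilde\gamma\in\Gamma(m)$ with $\mathcal I(\tilde\gamma(t))<\widehat b$ whenever $K(\tilde\gamma(t))\le R_1$.

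This path starts in $\Omega$ and stays in $\Omega$ as long as $K\le R_1$. So it never reaches $K=R_1$, and $\tilde\gamma(1)\in\Omega\cap B$, a contradiction. If $\Omega'$ is bounded, we argue in the same way from the other endpoint. ∎

### 6.2. Proof of Theorem 1.3: every mass

Assume (1.1) and fix $\beta$ as in (6.1). By Proposition 6.3 we may suppose that $\Omega$ and $\Omega'$ are both unbounded. Then (U) holds with $b=\widehat b$.

**a) $g(s)/s^{q-1}\to L\in(0,\infty)$.** Proposition 4.3 gives $m=m_L$, which proves the last assertion of the theorem.

Now assume (a3). The set $\Omega$ meets $\{K=R\}$ for every $R>0$, and $\Omega'$ meets it for some arbitrarily large $R$. Proposition 4.4 then contradicts $\Omega\cap\Omega'=\emptyset$.

**b) (a2) holds and $g(s)>0$ for large $s$.** This contradicts Proposition 4.2.

**c) The remaining cases of (a1) and (a2).** There is a sequence $s_n\to\infty$ such that one of the following holds:

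- **(c1)** $g(s_n)\le0$;
- **(c2)** $g(s_n)=o(s_n^{q-1})$, and $g(s)>0$ and $G(s)\le Cs^q$ for all large $s$.

Let $g_n=g$ on $(-\infty,s_n]$ and $g_n=\min\{g,g(s_n)\}$ on $[s_n,\infty)$. For large $n$, $g_n$ satisfies (g0)–(g3). Mark the corresponding objects with the index $n$.

Since $G_n\le G$, we have $P_n\ge P$. So Lemma 2.2 holds for $P_n$ with the same constant $a(\mu_0)$. For large $n$, the functionals are unchanged on the segment $[0,w]$ of Lemma 6.1. Thus Section 6.1 applies to $\mathcal I_n$, with
$$
b_m(\mu_0)\le\widehat b_n\le\max_{[0,w]}\mathcal I .
$$
As $G_n(s)\le C_ns^2$, all sublevel sets of $\mathcal I_n$ in $\mathcal D_m$ are bounded. By Proposition 6.3, $\mathcal I_n$ has a critical point $u$ at level $\widehat b_n$, with a multiplier $\mu\ge0$. It suffices to prove $u\le s_n$ for large $n$.

In case (c1), this follows by testing the equation with $(u-s_n)_+$.

In case (c2), suppose $\alpha:=u(0)>s_n$. Since $\Delta u(0)\le0$, we have $\mu\alpha\le g_n(\alpha)\le g(s_n)$. So $\mu=o(s_n^{4/N})$, and (2.1) gives
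$$
K(u)=N(\widehat b_n+\mu M(u))=o(s_n^{4/N}). \tag{6.2}
$$
On the other hand, $G_n(s)\ge-Cs^2$ uniformly in $n$, and (2.4) gives $H(r)\le H(0)\le G(\alpha)\le C\alpha^q$. Hence $|u'|\le C\alpha^{q/2}$, so $u\ge\alpha/2$ on a ball of radius $c\alpha^{-2/N}$. By (F2),
$$
K(u)\ge c\|u\|_q^q\ge c\,\alpha^{4/N}\ge c\,s_n^{4/N}.
$$
For large $n$ this contradicts (6.2). ∎

### 6.3. Proof of Theorem 1.3: almost every mass

Consider the countably many functions $\widehat b$ obtained from rational values of the parameters $\mu_0$ and $\beta$. Let $\mathcal N$ be the set of $m$ near which one of them is finite without being differentiable at $m$. By Lebesgue's theorem, $\mathcal N$ has measure zero.

Let $m\notin\mathcal N$ satisfy (1.1). Choose rationals $\mu_0'\in(\mu_0,\mu_2)$ and $\beta$ with
$$
\max\{0,b_m(\mu_2)\}<\beta<b_m(\mu_0'),
$$
and use them to define $B$ and $\widehat b$. These inequalities persist for nearby masses. So $\widehat b$ is finite near $m$, and hence differentiable at $m$. Since $P(\mu_0,\cdot)\le P(\mu_0',\cdot)$, the proof of Lemma 6.1 also gives $\widehat b(m)\ge b_m(\mu_0)$.

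For small $\delta>0$ there is $\gamma_\delta\in\Gamma(m-\delta)$ with $\max\mathcal I\circ\gamma_\delta\le\widehat b(m)+C\delta$. Dilate this path by the factor $t>1$ given by $t^N=m/(m-\delta)$. The result is a path $\gamma\in\Gamma(m)$. The identity
$$
\mathcal I(u^t)=t^N\mathcal I(u)-\tfrac12(t^2-1)K(u^t)
$$
shows that
$$
\mathcal I(\gamma)\le\widehat b(m)+C_1\delta-c_1\delta K(\gamma),
$$
with $C_1,c_1>0$ independent of $\delta$. In particular, $\mathcal I(\gamma)<\widehat b(m)$ wherever $K(\gamma)>R:=C_1/c_1$.

If $\widehat b(m)$ were not a critical value, Lemma 6.2 would apply to $\gamma$ with this $R$ for small $\delta$. It would give a path in $\Gamma(m)$ on which $\mathcal I<\widehat b(m)$ everywhere, a contradiction. ∎

### 6.4. Proof of Theorem 1.4

By Proposition 2.1 (iii), we may assume that $b_m$ has no local minimum. By Proposition 2.1 (ii), there are $\mu',\mu''$ with
$$
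(b_m)'_+(\mu')<0<(b_m)'_-(\mu'').
$$
We have $\mu''\le\mu'$, since otherwise $b_m$ has a local minimum in $(\mu',\mu'')$. We also have $b_m(\mu'')>0$, since otherwise $\liminf_{\mu\to0^+}b_m(\mu)\ge0$ gives a local minimum in $(0,\mu'')$.

Choose $\mu_2>\mu'$ with $b_m(\mu_2)<b_m(\mu')$. Let $\mu_0\in\{\mu',\mu''\}$ be a point where $b_m$ takes the larger of its two values. Then (1.1) holds, and Theorem 1.3 together with (z) gives a positive solution of $(*)_m$. ∎
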